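\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bk}{{\bf k}}
\newcommand{\bg}{{\bf g}}
\newcommand{\bX}{{\bf X}}
\newcommand{\bY}{{\bf Y}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}

\title{A Short Proof of the Near Minimax Rate for a Shallow Generative Model\\ with a One-Dimensional Latent Variable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

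\begin{abstract}
A shallow ReLU generator with a scalar latent variable and Gaussian noise defines an implicit density estimator through maximum likelihood. Kwon and Chae showed that this estimator has a nearly minimax Hellinger rate over locally H\"older classes. We give a short, self-contained proof based on one-sided pointwise comparisons of densities. It requires no moment matching, Kullback--Leibler bound or empirical process theory, and it gives a smaller logarithmic factor. For tail exponents $\tau_3\ge1$ we obtain the theorem as published. For $\tau_3<1$ we show that the published statement is false, and we prove it with $\tau_3$ replaced by $1/\tau_3$.
\end{abstract}

\section{INTRODUCTION}

Let $\bX_1,\ldots,\bX_n$ be independent draws from a distribution $P_0$ on $\R^d$ with unknown density $p_0$. A generative model of the variational autoencoder type \citep{kingma2014} describes an observation as $\bg(Z)$ plus Gaussian noise, where $Z$ is latent and $\bg$ is a neural network. \citet[Theorem 3.1]{kwon2024} proved that a scalar $Z$ and one hidden layer suffice for smooth densities: if $p_0$ is locally $\beta$-H\"older and satisfies two tail conditions, a sieve maximum likelihood estimator (MLE) has Hellinger error $n^{-\beta/(2\beta+d)}$ up to a logarithmic factor.

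Their argument draws on four external results. Lemmas 9.11, 9.12 and B.2 of \citet{ghosal2017} provide a Gaussian mixture approximation, its discretization by moment matching, and a passage from Hellinger distance to Kullback--Leibler divergence. Theorem 4 of \citet{wong1995} then turns a bracketing entropy integral into a rate. Between these steps, small atoms are removed, new atoms are inserted, and a step function is replaced by a network, each with its own Hellinger estimate. The second argument in their Section 4 concerns deep networks and needs $\beta\le2$, compact support and a smooth generator. We know of no other proof of the full theorem.

This paper proves the theorem without any of these results. Its tools are Taylor's formula, Poisson summation for the Gaussian density, and Markov's inequality. The simplification comes from asking only for the inequalities that a likelihood comparison uses: a pointwise \emph{lower} bound for one member of the model, and a pointwise \emph{upper} bound for every member.

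Several ingredients have earlier sources. The iterated deconvolution in Lemma \ref{lem:mix} is that of \citet{kruijer2010}, and the control of its negative part through moments of $D^{\bk}p_0/p_0$ follows \citet{shen2013}. Approximation by Gaussians on a lattice is the subject of \citet{mazya1996}. \citet{naulet2016} used a lattice with the same order of mesh as ours, and signed coefficients, in univariate regression. To keep the coefficients nonnegative, we use the Gaussian product identity that underlies the convolution theorem of \citet{peikert2010}. The piecewise linear generator, and the device of giving every atom a minimum weight, are adapted from \citet{kwon2024}; the latter also appears in \citet{ghosal2007}.

On the statistical side, a union bound for Hellinger affinities over a finite net is classical; see \citet{jiang2026} for a recent use with Gaussian mixtures. Negative moments of a likelihood ratio appear in \citet{wong1995}, and \citet{kaji2026} develops general sieve theory for unbounded ratios. Our contribution is to arrange these ideas in one-sided form, so that the intermediate approximations and the general theory are no longer needed.

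Section \ref{sec:model} describes the estimator. Section \ref{sec:main} states the results and outlines the proof. Section \ref{sec:tail} explains the correction for $\tau_3<1$, and Section \ref{sec:conc} concludes. Complete proofs are in the appendices.

\subsection{Notations and Definitions}

Vectors are written in bold, $\|\cdot\|$ is the Euclidean norm, and $t_+=\max(t,0)$. We write $\phi_\sigma$ for the density of $\mathcal N({\bf 0},\sigma^2\mathbb I_d)$ and $*$ for convolution. The Hellinger distance between probability densities is given by
\[
d_H^2(p,q)=\int(\sqrt p-\sqrt q)^2=2-2\int\sqrt{pq}.
\]
Throughout, $\bX\sim P_0$. Constants denoted by $C$ or implied by $\lesssim$, and the thresholds implied by ``small $s$'' and ``large $n$'', depend only on $d$, $\beta$, $\tau_0,\ldots,\tau_3$ and the expectation in (Tail 1) below, unless stated otherwise.

\section{THE LIKELIHOOD APPROACH}\label{sec:model}

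Let $\cG$ consist of the functions
\[
\bg(z)=\sum_{i=1}^{d_1}\bv_i\,(\alpha_i z-b_i)_+,\qquad z\in[0,1],\quad \bv_i\in\R^d,
\]
that take values in $[-F,F]^d$ and whose $(d+2)d_1$ scalar parameters lie in $[-M,M]$. This is the class $\cG(1,F,(1,d_1,d),M)$ of \citet{kwon2024}. A uniform latent variable and noise level $\sigma$ produce the density
\[
p_{\bg,\sigma}(\bx)=\int_0^1\phi_\sigma(\bx-\bg(z))\,dz .
\]
The sieve is
\[
\cP=\{p_{\bg,\sigma}:\bg\in\cG,\ \sigma_n\le\sigma\le1\},\qquad \sigma_n=n^{-1/(2\beta+d)}.
\]
We call $\hat p\in\cP$ an $\eta_n$-sieve MLE if $\sum_i\log\hat p(\bX_i)\ge\sum_i\log p(\bX_i)-n\eta_n$ for all $p\in\cP$.

\section{MAIN RESULTS}\label{sec:main}

\subsection{Assumptions on the True Density}

The assumptions are those of \citet{kwon2024}. Let $m$ be the largest integer strictly below $\beta>0$, and put $k.=k_1+\cdots+k_d$ for a multi-index $\bk$. For a nonnegative function $L$ and $\tau_0\ge0$, the condition $p_0\in\cC^{\beta,L,\tau_0}(\R^d)$ means that $p_0$ has bounded partial derivatives through order $m$ and
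\[
|D^{\bk}p_0(\bx+\by)-D^{\bk}p_0(\bx)|\le L(\bx)e^{\tau_0\|\by\|^2}\|\by\|^{\beta-m}\qquad(k.=m,\ \bx,\by\in\R^d).
\]
On the set $S=\{p_0>0\}$, which need not be all of $\R^d$, define
\[
G=\Big(\frac{L}{p_0}\Big)^2+\sum_{1\le k.\le m}\Big(\frac{|D^{\bk}p_0|}{p_0}\Big)^{2\beta/k.}.
\]
The tail conditions are as follows.

\medskip
\noindent(Tail 1) $\E\,G(\bX)<\infty$.

\smallskip
\noindent(Tail 2) $p_0(\bx)\le\tau_1\exp(-\tau_2\|\bx\|^{\tau_3})$ on $\R^d$, for some $\tau_1,\tau_2,\tau_3>0$.

\subsection{Convergence Rate of a Sieve MLE}

Smoothness enters only through the following lower bound for a Gaussian mixture.

\begin{lemma}\label{lem:mix}
Let $p_0\in\cC^{\beta,L,\tau_0}(\R^d)$ be a density satisfying (Tail 1). For small $s>0$, there are an integrable $f\ge0$ and a function $u:S\to\R$ such that $\phi_s*f\ge(1-u)p_0$ on $S$ and
\[
\max\Big\{\int f-1,\ \E u(\bX),\ \E u^2(\bX)\Big\}\le Cs^{2\beta}.
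\]
\end{lemma}

We state the rate for a range of network sizes.

\begin{theorem}\label{thm:main}
Let $p_0\in\cC^{\beta,L,\tau_0}(\R^d)$ satisfy (Tail 1) and (Tail 2). Put $a_n=(6\log n/\tau_2)^{1/\tau_3}$, and suppose that
\begin{equation}\label{eq:size}
F\ge2a_n,\qquad 2\Big(\frac{5a_n\sqrt{\log n}}{\sigma_n}\Big)^d\le d_1\le n,\qquad 4na_n\le M\le n^5 .
\end{equation}
Let $\epsilon_n^2\ge256(d+3)\,d_1n^{-1}\log n$ and $\eta_n\le\epsilon_n^2/48$. Then, for large $n$, outside an event of probability at most $1/n$, every $\eta_n$-sieve MLE over $\cP$ satisfies $d_H(p_0,\hat p)\le\epsilon_n$.
\end{theorem}

\begin{corollary}\label{cor:kc}
Let $p_0$ be as in Theorem \ref{thm:main} and put $\tau=\max(\tau_3,1/\tau_3)$. Fix $\widetilde C\ge2(6/\tau_2)^{1/\tau_3}$ and $\widetilde C_2>0$, and take
\begin{gather*}
F=\widetilde C(\log n)^{\tau},\qquad d_1=\big\lfloor\widetilde Cn^{\frac d{2\beta+d}}(\log n)^{\tau d+d}\big\rfloor,\qquad M=\widetilde Cn^{\frac{2\beta+2d+3}{2\beta+d}},\\
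\epsilon_n=\widetilde C_2\,n^{-\frac\beta{2\beta+d}}(\log n)^{\frac{2\tau d+2\tau+2d+1}2},\qquad\eta_n=\epsilon_n^2/48 .
\end{gather*}
For large $n$, depending also on $\widetilde C$ and $\widetilde C_2$, and for any $A>0$, an $\eta_n$-sieve MLE over $\cP$ satisfies
\[
P_0\big(d_H(p_0,\hat p)>\epsilon_n\big)\le n^{-1}\le5\exp(-An\epsilon_n^2)+n^{-1}\log n .
\]
\end{corollary}

\begin{proof}
The exponent of $n$ in $M$ lies strictly between $1$ and $5$, and $d/\tau_3+d/2<\tau d+d$. Hence \eqref{eq:size} holds for large $n$. Moreover $d_1n^{-1}\log n=o(\epsilon_n^2)$, so Theorem \ref{thm:main} applies.
\end{proof}

For $\tau_3\ge1$, Corollary \ref{cor:kc} contains Theorem 3.1 of \citet{kwon2024} as published. The case $\tau_3<1$ is discussed in Section \ref{sec:tail}. For the same sieve, Theorem \ref{thm:main} lowers the power of $\log n$ in $\epsilon_n$ to $(\tau d+d+1)/2$. With the smallest width allowed by \eqref{eq:size}, the power is $d/(2\tau_3)+d/4+1/2$.

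The proof in Appendix \ref{app:main} runs as follows. Lemma \ref{lem:mix} supplies a mixing function $f$. We split the Gaussian kernel into two equal convolution factors and sample $\phi_{\sigma_n}*f$ on a lattice. The samples are nonnegative mixture weights, and Poisson summation shows that they reproduce the mixture with relative error at most $1/n$. A generator that pauses at each lattice point in turn then gives a density $p_*\in\cP$ with an explicit lower bound (Lemma \ref{lem:net}). Its movement between the points only adds density, so it needs no error analysis.

For the upper bound, we round the network parameters and slightly \emph{increase} the noise level. Each $p\in\cP$ is then at most $e^{(2d+1)/n}q$ on all of $\R^d$, for some $q$ in a finite set (Lemma \ref{lem:dom}). One use of Markov's inequality shows that $p_*$ has a large likelihood. A second shows that every $q$ far from $p_0$ has a small one.

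\section{THE ROLE OF THE TAIL EXPONENT}\label{sec:tail}

Under (Tail 2), the sample can extend to a distance of order $(\log n)^{1/\tau_3}$. The published theorem takes $F=\widetilde C(\log n)^{\tau_3}$, which does not reach this far when $\tau_3<1$. The next proposition shows that its conclusion then fails.

\begin{proposition}\label{prop:false}
Let $0<\tau_3<1$ and $p_0(\bx)\propto\exp\{-(1+\|\bx\|^2)^{\tau_3/2}\}$. For every $\beta>0$, this density satisfies the assumptions of Theorem \ref{thm:main}. If $F\le\log n$, then for large $n$ and any $d_1$ and $M$,
\[
\inf_{p\in\cP}d_H(p_0,p)\ge\exp\{-(3\log n)^{\tau_3}\}.
\]
\end{proposition}

The right side decays more slowly than any power of $n$. With the published choice of $F$, the event $d_H(p_0,\hat p)>\epsilon_n$ therefore has probability one for large $n$. The discrepancy appears to be an inherited misprint. In the arXiv version of \citet{shen2013}, Proposition 1 is stated with the tail exponent itself but applied with its reciprocal. Corollary \ref{cor:kc} makes the corresponding replacement.

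\section{CONCLUSIONS}\label{sec:conc}

The near minimax rate of the shallow generative model follows from three elementary lemmas and two applications of Markov's inequality, for every $\beta>0$ and every dimension. The architecture is used in only two ways: the network can trace a polygonal path, and it depends on its parameters in a Lipschitz manner. We have not tried to determine the optimal logarithmic factor.

\appendix
\section{PROOF OF THEOREM \ref{thm:main}}\label{app:main}

We prove Lemma \ref{lem:mix}, then two lemmas about the sieve, and then the theorem.

\begin{proof}[Proof of Lemma \ref{lem:mix}]
Let $T_{\bx}$ be the Taylor polynomial of $p_0$ of degree $m$ at $\bx$. By Taylor's formula,
\begin{equation}\label{eq:taylor}
|(p_0-T_{\bx})(\bx+\by)|\lesssim L(\bx)e^{\tau_0\|\by\|^2}\|\by\|^\beta .
\end{equation}
For $\bx\in S$, divide the expansion of $p_0(\bx+\by)-p_0(\bx)$ by $p_0(\bx)$. To the absolute value $t$ of each term apply $t\le\kappa+\kappa^{1-\gamma}t^\gamma$, which holds for $\kappa>0$ and $\gamma\ge1$. Take $\gamma=2\beta/k.$ for a term of order $k.$, and $\gamma=2$ for the remainder. Choosing $\kappa$ small gives, for every $\delta>0$,
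\begin{equation}\label{eq:ratio}
\Big|\frac{p_0(\bx+\by)}{p_0(\bx)}-1\Big|\le\delta+C_\delta\,G(\bx)\,\omega(\by),\qquad\omega(\by)=e^{2\tau_0\|\by\|^2}\|\by\|^{2\beta}.
\end{equation}

Let $K$ denote convolution with $\phi_s$. For $0\le i\le m+1$, let $\bY_i\sim\mathcal N({\bf 0},is^2\mathbb I_d)$ be independent of $\bX$. Then $K^ip_0(\bx)=\E p_0(\bx+\bY_i)$, and $\E\omega(\bY_i)\lesssim s^{2\beta}$ for small $s$. Define
\[
f_0=\sum_{j=0}^m(I-K)^jp_0=\sum_{i=0}^mc_iK^ip_0 .
\]
The coefficients $c_i$ depend only on $m$ and sum to one, so $\int f_0=\int Kf_0=1$. Telescoping gives $Kf_0=p_0-(I-K)^{m+1}p_0$. Take $f=(f_0)_+$, and $u=1-Kf_0/p_0$ on $S$. Then $Kf\ge Kf_0=(1-u)p_0$ on $S$, and three bounds remain.

\emph{Second moment of $u$.} The operator $I-K$ annihilates constants and lowers the degree of any other polynomial, so $(I-K)^{m+1}T_{\bx}=0$. By \eqref{eq:taylor},
\[
|u(\bx)|\,p_0(\bx)=\big|\{(I-K)^{m+1}(p_0-T_{\bx})\}(\bx)\big|\lesssim L(\bx)\max_i\E\sqrt{\omega(\bY_i)}\lesssim s^\beta L(\bx).
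\]
Hence $\E u^2(\bX)\lesssim s^{2\beta}$ by (Tail 1).

\emph{Mean of $u$.} If $\bx\in S$ and $\bx+\by\notin S$, then \eqref{eq:ratio} with $\delta=1/2$ gives $1\lesssim G(\bx)\omega(\by)$. Therefore
\begin{equation}\label{eq:zero}
\int_{S^c}K^ip_0=\Pr(\bX+\bY_i\notin S)\lesssim s^{2\beta},\qquad0\le i\le m+1 .
\end{equation}
It follows that $\E u(\bX)=1-\int_SKf_0=\int_{S^c}Kf_0\lesssim s^{2\beta}$.

\emph{Mass of $f$.} For $\bx\in S$, \eqref{eq:ratio} with $\delta=1/\sum_i|c_i|$ gives
\[
\frac{f_0(\bx)}{p_0(\bx)}=1+\sum_{i=0}^mc_i\,\E\Big[\frac{p_0(\bx+\bY_i)}{p_0(\bx)}-1\Big]\ge-Cs^{2\beta}G(\bx).
\]
Using this on $S$ and \eqref{eq:zero} on $S^c$, we get $\int f-1=\int(-f_0)_+\lesssim s^{2\beta}$.
\end{proof}

From now on, \eqref{eq:size} holds, $n$ is large, and $B=[-a_n,a_n]^d$.

\begin{lemma}\label{lem:net}
If $f\ge0$ and $\int f\le1+d_1/n$, then some $p_*\in\cP$ satisfies
\[
p_*\ge e^{-3d_1/n}\big(\phi_{\sqrt2\sigma_n}*f+n^{-1}\big)\quad\text{on }B .
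\]
\end{lemma}

\begin{proof}
Write $\sigma=\sigma_n$ and $h=\sigma/\sqrt{\log n}$. For $t\ge\sigma/\sqrt2$ and $\bv\in\R^d$, Poisson summation gives
\begin{equation}\label{eq:poisson}
h^d\sum_{\by\in h\Z^d}\phi_t(\by-\bv)=\sum_{\bk\in\Z^d}e^{-2\pi^2t^2\|\bk\|^2/h^2}\cos(2\pi\bk^{\rm T}\bv/h)\in[1-n^{-1},1+n^{-1}],
\end{equation}
because $\sum_{\bk\ne{\bf 0}}n^{-\pi^2\|\bk\|^2}\le n^{-1}$. Give each $\by\in h\Z^d$ the weight $w_{\by}=h^d(\phi_\sigma*f)(\by)\ge0$. Completing the square shows that
\[
\phi_\sigma(\bx-\by)\phi_\sigma(\by-\bv)=\phi_{\sqrt2\sigma}(\bx-\bv)\,\phi_{\sigma/\sqrt2}\Big(\by-\frac{\bx+\bv}2\Big).
\]
Integrating \eqref{eq:poisson} against $f(\bv)\,d\bv$, first directly and then through this identity, yields
\begin{equation}\label{eq:weights}
\sum_{\by}w_{\by}\le1+\frac{d_1+2}n\le3,\qquad\sum_{\by}w_{\by}\phi_\sigma(\bx-\by)\ge(1-n^{-1})(\phi_{\sqrt2\sigma}*f)(\bx).
\end{equation}

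List the lattice points in $[-2a_n,2a_n]^d$ as $\by_1,\ldots,\by_N$, in any order, and let $w_1,\ldots,w_N$ be their weights. By \eqref{eq:size}, $N\le(5a_n/h)^d\le d_1/2$. Fix $\bx\in B$. The unlisted points are at distance at least $1$ from $\bx$, so they contribute at most $3\sigma^{-d}e^{-1/(2\sigma^2)}\le n^{-1}$ to the second sum in \eqref{eq:weights}. Some listed point is within $\sqrt d\,h\le\sigma$ of $\bx$, and for it $\phi_\sigma(\bx-\by_j)\ge(2\pi\sigma^2)^{-d/2}e^{-1/2}\ge2$. Thus
\begin{equation}\label{eq:floor}
\sum_{j=1}^N(w_j+n^{-1})\phi_\sigma(\bx-\by_j)\ge(1-n^{-1})(\phi_{\sqrt2\sigma}*f)(\bx)+n^{-1}.
\end{equation}

Put $t_0=0$ and $t_j=\sum_{i\le j}(w_i+2/n)$, so that $t_N\le1+(2d_1+2)/n\le4$. Define
\[
\bg(z)=\by_1(0\cdot z+1)_++\sum_{j=1}^{N-1}n(\by_{j+1}-\by_j)\big\{(t_Nz-t_j+n^{-1})_+-(t_Nz-t_j)_+\big\}.
\]
This function equals $\by_j$ when $t_Nz\in[t_{j-1},t_j-n^{-1}]$, and it moves linearly between consecutive points. It has $2N-1\le d_1$ units, parameters bounded by $4na_n$, and values in $[-2a_n,2a_n]^d$. After padding with zero units, it belongs to $\cG$. It equals $\by_j$ on a $z$-interval of length $(w_j+n^{-1})/t_N$, and these intervals are disjoint. So $p_*=p_{\bg,\sigma}$ is at least $1/t_N$ times the left side of \eqref{eq:floor}. Finally, $(1-n^{-1})/t_N\ge e^{-(2d_1+4)/n}\ge e^{-3d_1/n}$.
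\end{proof}

\begin{lemma}\label{lem:dom}
There is a set $\cQ$ of at most $n^{15(d+3)d_1}$ probability densities such that every $p\in\cP$ satisfies $p\le e^{(2d+1)/n}q$ on $\R^d$ for some $q\in\cQ$.
\end{lemma}

\begin{proof}
Let $p=p_{\bg,\sigma}$. Round each parameter of $\bg$ toward zero to a multiple of $n^{-9}$, and call the resulting network $\bg'$. Each unit $(\alpha_iz-b_i)_+$ is bounded by $2M$ and changes by at most $2n^{-9}$. Hence, for $z\in[0,1]$,
\[
\|\bg(z)-\bg'(z)\|\le4\sqrt d\,d_1Mn^{-9}\le2n^{-2}.
\]
Choose a multiple $\sigma'$ of $n^{-2}$ with $n^{-2}\le\sigma'-\sigma\le2n^{-2}$. Since $\sigma\ge\sigma_n\ge n^{-1}$, we have $\sigma'/\sigma\le1+2/n$ and $\sigma'^2-\sigma^2\ge2n^{-3}$. The triangle and Cauchy--Schwarz inequalities give
\[
\frac{\|\bx-\by'\|^2}{\sigma'^2}\le\frac{\|\bx-\by\|^2}{\sigma^2}+\frac{\|\by-\by'\|^2}{\sigma'^2-\sigma^2}.
\]
With $\by=\bg(z)$ and $\by'=\bg'(z)$, this implies
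\[
\phi_\sigma(\bx-\bg(z))\le(1+2/n)^de^{1/n}\phi_{\sigma'}(\bx-\bg'(z)).
\]
Integrating over $z$ proves the inequality with $q=p_{\bg',\sigma'}$, which need not lie in $\cP$. Each of the $(d+2)d_1+1$ rounded parameters takes at most $n^{15}$ values.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $\ell(p)=\sum_{i=1}^n\log\{p(\bX_i)/p_0(\bX_i)\}$. All observations lie in $S$ almost surely.

\emph{One density has a large likelihood.} Apply Lemma \ref{lem:mix} with $s=\sqrt2\sigma_n$. Since $n\sigma_n^{2\beta}=\sigma_n^{-d}=o(d_1)$, the three quantities in that lemma are at most $d_1/(9n)$. Let $p_*$ be given by Lemma \ref{lem:net}, and put $r=\max(1-u,n^{-2})$. Because $p_0\le\tau_1\le n$,
\[
p_*/p_0\ge e^{-3d_1/n}\,r\quad\text{on }B\cap S .
\]
For $\lambda=1/(2\log n)\le1$, we claim that
\[
r^{-\lambda}\le1+\lambda u+8u^2 .
\]
If $u\le1/2$, this is Taylor's formula for $(1-u)^{-\lambda}$, whose second derivative is at most $16$ on $(-\infty,1/2]$. If $u>1/2$, the left side is at most $n^{2\lambda}=e$ and the right side exceeds $3$. Thus $\E\,r(\bX)^{-\lambda}\le1+d_1/n$, and Markov's inequality gives
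\[
P_0\Big(\sum_{i=1}^n\log r(\bX_i)<-4d_1\log n\Big)\le e^{-2d_1}(1+d_1/n)^n\le e^{-d_1}.
\]
By (Tail 2) and the choice of $a_n$, we have $P_0(B^c)\le\tau_1n^{-3}\int e^{-\tau_2\|\bx\|^{\tau_3}/2}\,d\bx\lesssim n^{-3}$. Therefore, outside an event of probability $e^{-d_1}+Cn^{-2}$,
\begin{equation}\label{eq:good}
\ell(p_*)\ge-3d_1-4d_1\log n\ge-7d_1\log n .
\end{equation}

\emph{Distant densities have small likelihoods.} If $d_H(p_0,q)\ge\epsilon_n/2$, then
\[
\E e^{\ell(q)/2}=\{1-d_H^2(p_0,q)/2\}^n\le e^{-n\epsilon_n^2/8}.
\]
Markov's inequality gives $P_0(\ell(q)\ge-n\epsilon_n^2/8)\le e^{-n\epsilon_n^2/16}$. By Lemma \ref{lem:dom} and the assumption on $\epsilon_n$, we have $|\cQ|e^{-n\epsilon_n^2/16}\le e^{-d_1}$. So, outside an event of probability $e^{-d_1}$,
\begin{equation}\label{eq:bad}
\text{every $q\in\cQ$ with $\ell(q)\ge-n\epsilon_n^2/8$ satisfies $d_H(p_0,q)<\epsilon_n/2$.}
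\end{equation}

\emph{Conclusion.} Suppose that \eqref{eq:good} and \eqref{eq:bad} hold, and let $\hat p$ be an $\eta_n$-sieve MLE. Choose $q\in\cQ$ with $\hat p\le e^{(2d+1)/n}q$. Then
\[
\ell(q)\ge\ell(\hat p)-(2d+1)\ge-7d_1\log n-n\epsilon_n^2/48-(2d+1)\ge-n\epsilon_n^2/8,
\]
so $d_H(p_0,q)<\epsilon_n/2$. The same pointwise bound gives $\int\sqrt{\hat pq}\ge e^{-(2d+1)/(2n)}$, and hence $d_H^2(\hat p,q)\le(2d+1)/n\le\epsilon_n^2/4$. By the triangle inequality, $d_H(p_0,\hat p)\le\epsilon_n$. The excluded probability is at most $2e^{-d_1}+Cn^{-2}$, which is below $1/n$ for large $n$ because $d_1\ge n^{d/(2\beta+d)}$.
\end{proof}

\section{PROOF OF PROPOSITION \ref{prop:false}}

The function $(1+\|\bx\|^2)^{\tau_3/2}$ is $1$-Lipschitz, and each of its derivatives of positive order is bounded. Hence $|D^{\bk}p_0|\le C_{\bk}p_0$ and $p_0(\bx+\by)\le e^{\|\by\|}p_0(\bx)$. For $k.=m$, the mean value theorem gives
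\[
|D^{\bk}p_0(\bx+\by)-D^{\bk}p_0(\bx)|\lesssim p_0(\bx)e^{\|\by\|}\|\by\|\lesssim p_0(\bx)e^{\|\by\|^2}\|\by\|^{\beta-m}.
\]
So $p_0\in\cC^{\beta,L,1}(\R^d)$ with $L=Cp_0$. The function $G$ is bounded, which gives (Tail 1), and (Tail 2) holds with $\tau_2=1$.

Let $H=\{\bx:x_1\ge2\log n\}$. Since $F\le\log n$ and $\sigma\le1$, the Gaussian tail bound gives $\int_Hp\le e^{-(\log n)^2/2}$ for every $p\in\cP$. Integrating $p_0$ over $[2\log n,2\log n+1]\times[0,1]^{d-1}$ gives $\int_Hp_0\ge c\exp\{-(3\log n)^{\tau_3}\}$ for a constant $c>0$ and large $n$. By the triangle inequality in $L^2(H)$,
\[
d_H(p_0,p)\ge\Big(\int_Hp_0\Big)^{1/2}-\Big(\int_Hp\Big)^{1/2}\ge\exp\{-(3\log n)^{\tau_3}\}
\]
for large $n$. \qed

\end{document}
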